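\documentclass[11pt,a4paper]{article}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\CR}[1]{\mathsf{cr}(#1)}
\newcommand{\RCR}[1]{\overline{\mathsf{cr}}(#1)}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Ext}{\textup{\textsc{Extend}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\title{\bf\boldmath Rectilinear Drawings and Planar Partitions\\ of $k$-Planar Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-planar if it can be drawn in the plane with at most $k$ crossings on each edge. A drawing is rectilinear if its edges are line segments. The F\'ary--Wagner theorem says that when $k=0$, straight edges cost nothing.

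We prove a counterpart for every $k$. Every $k$-planar graph of maximum degree $\Delta$ has a rectilinear drawing with $(\Delta k)^{O(1)}$ crossings on each edge. Moreover, the total number of crossings grows by a factor of only $(\Delta k)^{O(1)}$, however large the graph is.

The reason is structural. Every such graph is a subgraph of a planar graph whose vertices have been replaced by cliques of size $(\Delta k)^{O(1)}$, and the same holds on every surface. Thus planar partitions, a standard tool for bounding rectilinear crossing numbers, capture exactly the bounded degree classes that can be drawn with boundedly many crossings per edge.

These results follow from a theorem on all proper minor-closed classes. If $G$ records which members of a family of connected subgraphs of a $K_t$-minor-free graph $M$ touch, then $G$ has a partition into sets of weak diameter $O(t^{10})$ whose quotient is a minor of $M$. This also yields a structural characterization of the bounded degree first-order transductions of any proper minor-closed class.
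\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\CR{G}$ for the least number of crossings in a drawing\footnote{In a \emph{drawing}, vertices are distinct points and edges are simple curves that contain no vertices other than their ends. Edges meet in finitely many points, and no three share an interior point. A \emph{crossing} is a common interior point of two edges. In a \emph{rectilinear} drawing all edges are line segments.} of $G$ in the plane, and $\RCR{G}$ for the least number in a rectilinear drawing. A graph is \emph{$k$-planar} if it has a drawing in the plane with at most $k$ crossings on each edge.

By the theorem of F\'ary \cite{Fary} and Wagner \cite{Wagner}, a graph with a crossing-free drawing has a crossing-free rectilinear drawing. How much of this survives when there are crossings? Thomassen \cite{Thomassen} determined which drawings with at most one crossing per edge can be straightened, and not all of them can. Bienstock and Dean \cite{BD} found graphs with $\CR{G}=4$ and $\RCR{G}$ arbitrarily large. These graphs have large degrees. For bounded degree there are general bounds.

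\begin{thm}[\cite{BD,SSSV}]\label{thm:old}
Every $n$-vertex graph $G$ of bounded degree satisfies $\RCR{G}\in O(\CR{G}^2)$ and $\RCR{G}\in O((\CR{G}+n)\log n)$.
\end{thm}

Linear bounds have been obtained from excluded minors. Wood and Telle \cite{WT} treated graphs of bounded treewidth, and Dujmovi\'c, Kawarabayashi, Mohar and Wood \cite{DKMW} treated $K_{3,3}$-minor-free graphs. Dujmovi\'c and La Rose extended both results.

\begin{thm}[\cite{DL}]\label{thm:DL}
Fix a graph $X$ with $\CR{X}\leq 1$. Every $n$-vertex $X$-minor-free graph $G$ of maximum degree $\Delta$ has $\RCR{G}\in O(\Delta n)$.
\end{thm}

All three papers use partitions. An \emph{$H$-partition} of $G$ is a partition of $V(G)$ into \emph{bags}, indexed by the vertices of $H$, such that the ends of each edge of $G$ lie in one bag or in two bags adjacent in $H$. Its \emph{width} is the largest size of a bag, and it is \emph{planar} if $H$ is. Given a planar partition, one draws $H$ with straight edges and puts each bag in a tiny disk. For bounded degree and width, every edge then has boundedly many crossings.

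This looks like a special way of drawing a graph, available only when much is known about its structure. We show that it is available whenever a bounded degree graph has \emph{any} drawing with boundedly many crossings per edge. Our main result on drawings is the following. Throughout, $\Delta\geq2$ and $k\geq1$ are integers.

\begin{thm}\label{thm:draw}
There is an absolute constant $c$ with the following property. Let $G$ have maximum degree at most $\Delta$. Suppose that $G$ has a drawing in the plane in which $m$ edges are crossed and every edge crosses at most $k$ other edges. Then $G$ has a rectilinear drawing with at most $(\Delta k)^c$ crossings on each edge and at most $(\Delta k)^c\,m$ crossings in total.
\end{thm}

We know of no earlier bound on the number of crossings per edge in rectilinear drawings of $k$-planar graphs that depends only on $k$ and $\Delta$. For fixed $k$ and $\Delta$, our total is linear in the number of crossings of the given drawing, with neither the square nor the dependence on $n$ that appear in Theorem~\ref{thm:old}. The hypothesis allows two edges to cross any number of times. The examples of Bienstock and Dean show that $\Delta$ cannot be removed from the theorem.

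Theorem~\ref{thm:draw} rests on a structure theorem that holds on every surface.

\begin{thm}\label{thm:surface}
For every surface $\Sigma$ there is a constant $c$ with the following property. Let $G$ have maximum degree at most $\Delta$. Suppose that $G$ has a drawing in $\Sigma$ in which $m$ edges are crossed and every edge crosses at most $k$ other edges. Then $G$ has an $H$-partition of width at most $(\Delta k)^c$ such that $H$ embeds in $\Sigma$. At most $(\Delta k)^c\,m$ vertices lie in bags of size greater than one.
\end{thm}

The proof uses no topology beyond an excluded minor. A \emph{region} of a graph $M$ is a non-empty vertex set that induces a connected subgraph. Two vertex sets \emph{touch} if they intersect or are joined by an edge. The \emph{touching graph} of a family $(R_v:v\in V)$ of regions has vertex set $V$, with distinct $u,v$ adjacent whenever $R_u$ and $R_v$ touch. Up to subdividing $M$, these are the region intersection graphs of Lee \cite{Lee}. For planar $M$ they are the string graphs, that is, the intersection graphs of curves in the plane.

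\begin{thm}\label{thm:regions}
For every $t\geq3$ there is an integer $D\in O(t^{10})$ with the following property. Let $G$ be the touching graph of a family of regions of a $K_t$-minor-free graph $M$. Then $G$ has an $H$-partition such that $H$ is a minor of $M$ and any two vertices in the same bag are at distance at most $D$ in $G$.
\end{thm}

There is no assumption here on degrees, on the sizes of the regions, or on how many regions share a vertex. If $G$ has maximum degree at most $\Delta$, the width is at most $\Delta^{D+1}$.

\begin{cor}\label{cor:equiv}
For a class $\mathcal D$ of graphs of bounded degree, the following are equivalent.
\begin{enumerate}[(a)]
\item For some $k$, every graph in $\mathcal D$ is $k$-planar.
\item For some $k$, every graph in $\mathcal D$ has a rectilinear drawing with at most $k$ crossings per edge.
\item The graphs in $\mathcal D$ have planar partitions of bounded width.
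\item The graphs in $\mathcal D$ are subgraphs of string graphs of bounded degree.
\end{enumerate}
\end{cor}

Hlin\v{e}n\'y and Jedelsk\'y \cite{HJ} characterized the bounded degree first-order transductions of the graphs on a surface by means of drawings. Theorem~\ref{thm:regions}, combined with a theorem of Gajarsk\'y et al.\ \cite{GGJPT}, gives a characterization for every proper minor-closed class. We use transductions with copying, as defined in \cite{GGJPT}.

\begin{cor}\label{cor:logic}
Let $\mathcal C$ be a proper minor-closed class. A class $\mathcal D$ of bounded degree is first-order transducible from $\mathcal C$ if and only if, for some $w$, every graph in $\mathcal D$ has, after the deletion of at most $w$ vertices, an $H$-partition of width at most $w$ with $H\in\mathcal C$.
\end{cor}

The closest earlier work is metric. Davies \cite{Davies} and, independently, Chang, Conroy, Tan and Zheng \cite{CCTZ} proved that string graphs are quasi-isometric to planar graphs. Theorem~\ref{thm:regions} implies this. For drawings, however, the difference between the two statements is essential. A quasi-isometry sends an edge to a path of bounded length in a planar graph, which the planarization of a $k$-planar drawing already does. We need the length to be at most \emph{one}. Distel, Hickingbotham, Seweryn and Wood \cite{DHSW} used blocking partitions to reduce such lengths to an absolute constant, and so obtained product structure theorems for $k$-planar graphs.

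Our construction builds on the decomposition of minor-free graphs along shortest paths, which goes back to Andreae \cite{Andreae}; see also \cite{AGGNT,HOQRS}. The idea of growing a buffer when a piece of this decomposition is cut off, and of dividing the pieces along their shortest paths, is due to Chang, Conroy, Le, Milenkovi\'c, Solomon and Than \cite{CCLMST}. Our bound on records below is akin to the metric weak colouring numbers of Bourneuf and Pilipczuk \cite{BP}. To these ideas we add a rule that forces nearby parts to touch, a way of growing buffers when distance is counted in regions, and an assignment of regions to parts that stretches no edge. The proof of Theorem~\ref{thm:regions} is self-contained.

Section~\ref{sec:prelim} sets up notation, Section~\ref{sec:main} contains the proofs, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

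\subsection{Partitions and Rectilinear Drawings}

The only geometry that we need is the following construction of Wood and Telle \cite{WT}; see also \cite{DKMW,DL}. Its short proof is recalled in the appendix.

\begin{lem}\label{lem:draw}
A graph with a planar partition has a rectilinear drawing in which any two crossing edges have distinct ends in a common bag.
\end{lem}

\subsection{Regions and Walks}

Let $(R_v:v\in V(G))$ be regions that cover $V(M)$, with touching graph $G$. A \emph{hop} is a walk in $M$ that is a single edge or has all its vertices in one region $R_v$. The \emph{cost} of a walk is the least number of hops whose concatenation it is. A walk with one vertex has cost $0$. Reversing a walk or passing to a subwalk does not increase its cost. Cutting a walk in two cuts at most one hop, so
\begin{equation}\label{eq:cost}
\cost(W)+\cost(W')-1\;\leq\;\cost(WW')\;\leq\;\cost(W)+\cost(W').
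\end{equation}
If a walk of cost at most $q$, where $q\geq1$, joins $R_u$ to $R_v$, then $u$ and $v$ are at distance at most $2q$ in $G$. Indeed, regions containing the two ends of a hop are at distance at most $2$.

For a connected set $K\subseteq V(M)$, let $d_K(x,y)$ be the least cost of a walk from $x$ to $y$ in $M[K]$. This is a metric on $K$. For any set $K$, a \emph{$K$-walk} is a walk that starts in $K$ and has all its vertices, except possibly the last, in $K$.

Given a function $\tau\colon V(M)\to\mathbb N$, a number $i$ is a \emph{record} of a walk if some vertex of the walk has $\tau=i$ and all preceding vertices have $\tau>i$.

\section{Main Result}\label{sec:main}

Fix $t\geq3$ and set
\[
C:=13t^2,\qquad N:=tC^2,\qquad \gamma:=4N+1,\qquad L:=t(C+1)^2\gamma,\qquad D:=8(N+L).
\]
We prove the following more precise form of Theorem~\ref{thm:regions}.

\begin{thm}\label{thm:precise}
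Let $M$ be $K_t$-minor-free, and let $G$ be the touching graph of regions $(R_v:v\in V(G))$ that cover $V(M)$. There is a partition $\mathcal P$ of $V(M)$ into connected sets and a map $f\colon V(G)\to\mathcal P$ such that:
\begin{enumerate}[(i)]
\item if $uv\in E(G)$, then $f(u)$ and $f(v)$ touch;
\item if $f(u)=f(v)$, then $u$ and $v$ are at distance at most $D$ in $G$;
\item if $|R_u|=1$ for every $u$ at distance at most $N$ from $v$ in $G$, then $R_v\subseteq f(v)$.
\end{enumerate}
\end{thm}

To deduce Theorem~\ref{thm:regions}, first delete the vertices of $M$ that lie in no region. Take the non-empty sets $f^{-1}(P)$ as bags. Obtain $H$ by contracting the corresponding sets $P$ and deleting the other members of $\mathcal P$.

The proof has two steps.
\begin{description}
\item[Step 1.] We build $\mathcal P$ gradually and note the time $\tau(x)$ at which each vertex $x$ joins its part. The properties that we need are stated in Lemma~\ref{lem:timed}, which is proved in Sections~\ref{sec:construct} and~\ref{sec:analyse}.
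\item[Step 2.] We replay the construction and use these times to define $f$, in Section~\ref{sec:place}. Placing one vertex of $G$ may force a neighbour to be placed away from its region, and this may propagate. Each propagation creates a record on a short walk, so it cannot go on for long.
\end{description}

\begin{lem}\label{lem:timed}
There is a partition $\mathcal P$ of $V(M)$ into connected sets, called parts, and a function $\tau\colon V(M)\to\mathbb N$, such that vertices with equal values of $\tau$ lie in the same part and the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} Suppose that a walk from $x$ to $y$ has cost at most $\gamma$, that $\tau(y)<\tau(x)$, and that $\tau\geq\tau(x)$ on all its other vertices. Then the parts containing $x$ and $y$ touch.
\item\label{P2} Every walk of cost at most $\gamma$ has at most $N$ records.
\item\label{P3} Any two vertices of a part are joined by a walk in $M$ of cost at most $4L$.
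\end{enumerate}
\end{lem}

\subsection{Constructing the Partition}\label{sec:construct}

A vertex is \emph{free} until it is assigned to a part. Assignments are never changed, but a part may grow many times. Each part has a \emph{centre}, and the parts are grouped into \emph{clusters}. We identify a cluster with the union of its parts.

\paragraph{Extending a part.}
All assignments are made by a procedure $\Ext(P,A)$, where $P$ is a part and $A$ is a set of free vertices. Let $F$ be the set of vertices that are free when the call begins. If $P$ is new, the call first puts its centre, a prescribed vertex of $A$, into $P$. It then applies the following rules until neither applies.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If a free vertex of $A$ has a neighbour in $P$, add it to $P$.
\item\label{E2} If an $F$-walk of cost at most $\gamma$ starts in $P\cap F$ and ends in a part that does not touch $P$, add all its vertices except the last to $P$.
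\end{enumerate}
Both rules enlarge $P$ and keep it connected. The set of vertices assigned during the $i$th call is \emph{batch $i$}, and we put $\tau(x):=i$ for its vertices $x$. A batch may be empty.

\paragraph{Stages.}
The calls are organized in stages. While there are free vertices, we choose the vertex set $K$ of a component of the subgraph that they induce, and perform \emph{stage $K$}. This stage assigns some vertices of $K$ and no others. Earlier stages whose sets contain $K$ are its \emph{ancestors}, and the latest of these is its \emph{parent}. Every vertex outside $K$ with a neighbour in $K$ was assigned in an ancestor stage.

The \emph{list} of the stage consists of the clusters that have a neighbour in $K$, from oldest to youngest. A stage will assign vertices only to clusters on its list, possibly after appending a new cluster. Hence the initial list of a stage is a sublist of the final list of its parent. If there is no parent, the initial list is empty.

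A cluster on the list is \emph{active} if its position is smaller than it was in the parent's list. The active clusters form a final segment of the list. There are two kinds of stage.

\begin{description}
\item[Growth stage (some cluster is active).]
For each $x\in K$ from which there is a $K$-walk of cost at most $\gamma$ to an active cluster, fix one such walk $\pi_x$. Then perform $C$ \emph{rounds}. In each round, take each part $P$ of each active cluster in turn and call $\Ext(P,A)$, where $A$ is the set of free vertices on those walks $\pi_x$ that currently meet $P$.

\item[Founding stage (no cluster is active).]
Choose $z\in K$. For each cluster on the list, choose a vertex of $K$ with a neighbour in that cluster, and a walk of least cost in $M[K]$ from $z$ to that vertex. If the list is empty, take just the walk consisting of $z$. Append a new cluster $X$ to the list and declare it active. We call the chosen walks the \emph{spines} of $X$, and write $K_X:=K$.

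Take the spines $W$ in turn, and repeat the following while the last vertex of $W$ is free. Let $W'$ be the longest final segment of $W$ that consists of free vertices. Let $A$ be the vertex set of the longest initial segment of $W'$ of cost at most $L$. Create a new part $P$ of $X$ whose centre is the first vertex of $W'$, and call $\Ext(P,A)$.
\end{description}

In both cases only active clusters gain vertices, and at least one vertex is assigned. So the construction ends with a partition $\mathcal P$ of $V(M)$ into connected parts.

\subsection{Proof of Lemma~\ref{lem:timed}}\label{sec:analyse}

\begin{claim}\label{cl:list}
Every list has at most $t-1$ clusters, and every cluster has at most $t$ spines. If $X$ is on the list of stage $K$, then $K\cup X\subseteq K_X$.
\end{claim}
\begin{proof}
In a founding stage the first centre is $z$, and every later centre has a neighbour in an earlier part of the new cluster. Thus clusters are connected. The new cluster contains the last vertex of each spine, so it touches every other cluster on the list. By induction, the clusters on the final list of any stage touch pairwise. Since $M$ has no $K_t$ minor, both numerical bounds follow.

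A cluster $X$ appears only on the lists of stage $K_X$ and its descendants, and it gains vertices only in those stages. This proves the last assertion.
\end{proof}

We shall prove that the following holds throughout the construction.
\begin{equation}\label{eq:R}\tag{R}
\text{Every part of a cluster $X$ lies within $d_{K_X}$-distance $2L$ of its centre.}
\end{equation}
First we show that \eqref{eq:R} keeps the parts sparse.

\begin{claim}\label{cl:sparse}
Consider a moment of stage $K$ at which \eqref{eq:R} holds, and let $x\in K$. At most $C$ parts contain the end of a $K$-walk from $x$ of cost at most $L$.
\end{claim}
\begin{proof}
Such a part belongs to a cluster $X$ on the list. By Claim~\ref{cl:list} the walk lies in $K_X$, so the centre of the part is within $d_{K_X}$-distance $3L$ of $x$.

Let $W$ be a spine of $X$, let $z$ be its first vertex, and put $\varphi:=d_{K_X}(z,\cdot)$. Let $a$ and $b$ be consecutive centres chosen while processing $W$. Write $W=W_1W_2W_3$, cutting at the positions where $a$ and $b$ were chosen. By \ref{E1}, the call for $a$ assigns all of its set $A$, so $\cost(W_2)\geq L+1$. The minimality of $W$ and \eqref{eq:cost} give
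\[
\varphi(b)+\cost(W_3)\;\geq\;\cost(W)\;\geq\;\cost(W_1)+\cost(W_2)+\cost(W_3)-2.
\]
Hence $\varphi(b)\geq\varphi(a)+L-1\geq\varphi(a)+L/2$. The centres within distance $3L$ of $x$ have their values of $\varphi$ in an interval of length $6L$, so at most $13$ of them come from $W$. By Claim~\ref{cl:list}, there are at most $t^2$ spines to consider.
\end{proof}

\begin{claim}\label{cl:extend}
If \eqref{eq:R} holds at the start of a call $\Ext(P,A)$ in stage $K$, then every vertex of its batch is within $d_K$-distance $C\gamma$ of $A$.
\end{claim}
\begin{proof}
Every walk used in \ref{E2} is a $K$-walk. It starts in $A$ or at a vertex added by an earlier use of \ref{E2} in this call. Tracing back from a vertex $y\notin A$ of the batch, we find walks $W_1,\dots,W_q$ used in \ref{E2} such that $W_1$ starts in $A$, each later walk starts at a vertex added by its predecessor, and $W_q$ adds $y$.

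These walks end in distinct parts, since a part touches $P$ once a walk to it has been added. Those parts do not change during the call. If $q>C$, then $C+1$ of them are reached from the start of $W_1$ by $K$-walks of cost at most $(C+1)\gamma\leq L$. This contradicts Claim~\ref{cl:sparse} at the start of the call. So $q\leq C$.
\end{proof}

\begin{claim}\label{cl:radius}
Property \eqref{eq:R} holds throughout.
\end{claim}
\begin{proof}
We use induction on the calls, so that Claim~\ref{cl:extend} applies to the current call and to all earlier ones. Let $P$ be a part of a cluster $X$, and measure distances by $d_{K_X}$. The batch that creates $P$ lies within distance $L+C\gamma$ of the centre.

Consider a call $\Ext(P,A)$ in a growth stage $K$. Each vertex of $A$ is joined, by a subwalk of some $\pi_x$, to a vertex $y$ that was already in $P$. This subwalk lies in $K\cup\{y\}\subseteq K_X$. So each vertex of the batch is within distance $(C+1)\gamma$ of such a vertex $y$. Since $y$ lies in $K$ or has a neighbour in $K$, it was assigned in an earlier round of this stage or in an ancestor stage.

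Repeating this, we trace any vertex of $P$ back to the batch that created $P$. We pass through a nested sequence of growth stages in which $X$ is active, and through at most $C$ calls in each. The position of $X$ never increases from a stage to a descendant, and it decreases at each of these stages. So there are at most $t-1$ of them. The distance to the centre is therefore at most
\[
L+C\gamma+(t-1)\,C(C+1)\gamma\;\leq\;2L.\qedhere
\]
\end{proof}

The next claim shows that a growth stage surrounds the active clusters with a buffer.

\begin{claim}\label{cl:buffer}
A growth stage assigns every vertex $x$ for which $\pi_x$ is defined.
\end{claim}
\begin{proof}
Suppose that $x$ is free at the end of some round. Let $y$ be the first assigned vertex of $\pi_x$ at that moment, and let $y'$ be the vertex before it. Then $y$ lies in a part $P$ of an active cluster. At the end of the call for $P$ in this round, $y$ was in $P$ and $y'$ was free. Since \ref{E1} did not apply, $y'$ was not in the set $A$ of that call. Hence $\pi_x$ did not meet $P$ before the call.

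So in every round after which $x$ is still free, $\pi_x$ comes to meet a further part. It meets one part before the first round. By Claims~\ref{cl:sparse} and~\ref{cl:radius}, it never meets more than $C$ parts during the stage. Thus $x$ is assigned within $C$ rounds.
\end{proof}

We can now verify the three properties. Property~\ref{P3} follows from \eqref{eq:R}. Property~\ref{P1} holds because \ref{E2} does not apply at the end of the call that assigns $x$.

For \ref{P2}, let $W$ be a walk of cost at most $\gamma$ with first vertex $y_0$. Let $K_1\supset K_2\supset\dots\supset K_{s_0}$ be the stages whose sets contain $y_0$, so that $y_0$ is assigned in stage $K_{s_0}$. For $j\geq1$, if $W$ leaves $K_{s_{j-1}}$, let $y_j$ be its first vertex outside that set. This vertex was assigned in a stage $K_{s_j}$ with $s_j<s_{j-1}$. Let $X_j$ be its cluster. Then $X_j$ is active in stage $K_{s_j}$; let $p_j$ be its position on the list of that stage.

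We show that $p_j<p_{j-1}$ for $j\geq2$. Let $s_j<s\leq s_{j-1}$. The initial segment of $W$ up to $y_j$ is a $K_s$-walk of cost at most $\gamma$, and $y_j$ was in $X_j$ before stage $K_s$. So $X_j$ is on the list of stage $K_s$. If it were active there, Claim~\ref{cl:buffer} would show that this stage assigns $y_0$. That is impossible, as $s\leq s_1<s_0$. Hence the position of $X_j$ is still $p_j$ in stage $K_{s_{j-1}}$, and $X_j$ is not active in that stage. Since $X_{j-1}$ is active there, $p_j<p_{j-1}$.

By Claim~\ref{cl:list}, there are thus at most $t$ vertices $y_0,y_1,\dots$. They divide $W$ into at most $t$ sections, where section $j$ starts at $y_j$ and stops just before $y_{j+1}$ or at the end of $W$. A vertex that sets a record in section $j$ lies in $K_{s_j}$ and is assigned no later than $y_j$. So it is assigned in stage $K_{s_j}$. It is also the end of a $K_{s_j}$-walk from $y_0$ of cost at most $\gamma$. By Claim~\ref{cl:sparse}, applied at the end of that stage, all such vertices lie in at most $C$ parts. Each part receives at most $C$ batches in a stage. Therefore $W$ has at most $tC^2=N$ records. \qed

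\subsection{Proof of Theorem~\ref{thm:precise}}\label{sec:place}

Take $\mathcal P$ and $\tau$ from Lemma~\ref{lem:timed}. We place the vertices of $G$ in steps $i=1,2,\dots$, one step for each batch. Each unplaced vertex $v$ has a set $S_v\subseteq V(M)$. It consists of $R_v$ and the vertices of some walks that start in $R_v$, called the \emph{leads} of $v$. Initially there are no leads. Each placed vertex $v$ has a time $\iota(v)$, a depth $h(v)$, and a walk $W_v$ that starts in $R_v$. Step $i$ has two phases.
\begin{enumerate}
\item Place every unplaced vertex $v$ for which $S_v$ meets batch $i$. Put $\iota(v):=i$, and let $f(v)$ be the part that contains batch $i$.

If $R_v$ meets the batch, let $W_v$ consist of one vertex of the intersection, and put $h(v):=0$. Otherwise choose a lead of $v$ that meets the batch. It was obtained, as described next, from a walk $W_{vu}$ for a previously placed neighbour $u$. Put $W_v:=W_{vu}$ and $h(v):=h(u)+1$.

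\item Consider each edge $vu$ of $G$ such that $u$ has just been placed and $v$ is still unplaced. Choose a walk $W_{vu}$ that starts in $R_v$, enters $R_u$ using at most one edge, continues within $R_u$ to the first vertex of $W_u$, and then follows $W_u$. Its longest initial segment on which $\tau>i$ becomes a lead of $v$.
\end{enumerate}

If $v$ is unplaced at the start of step $i$, then $\tau\geq i$ on $S_v$. In particular, leads are non-empty, every vertex is eventually placed, and the final set $S_v$ satisfies
\begin{equation}\label{eq:S}
\min\{\tau(x):x\in S_v\}=\iota(v).
\end{equation}
The vertices of $W_{vu}$ that precede $W_u$ lie in $R_v\cup R_u$, where $\tau\geq\iota(u)$. Consequently,
\begin{equation}\label{eq:rec}
\text{every record of $W_u$ that is at most $\iota(u)$ is a record of $W_{vu}$.}
\end{equation}

\begin{claim}\label{cl:depth}
For every $v\in V(G)$, the number $\iota(v)$ is a record of $W_v$, and $W_v$ has at least $h(v)$ smaller records. Moreover, $\cost(W_v)\leq2h(v)$ and $h(v)<N$.
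\end{claim}
\begin{proof}
This is clear if $h(v)=0$. Otherwise $W_v=W_{vu}$, and by induction the claim holds for $u$. The chosen lead is an initial segment of $W_v$ that meets batch $\iota(v)$. By \eqref{eq:S}, $\iota(v)$ is a record. By \eqref{eq:rec}, there are at least $h(u)+1=h(v)$ smaller records. Also,
\[
\cost(W_v)\leq\cost(W_u)+2\leq2h(v)\leq2N\leq\gamma.
\]
So \ref{P2} applies to $W_v$ and gives $h(v)+1\leq N$.
\end{proof}

It follows that every walk $W_{vu}$ has cost at most $2N$. Furthermore, $\iota(u)$ is a record of $W_{vu}$ by \eqref{eq:rec}. Thus the vertex of $W_{vu}$ that comes just after the lead lies in batch $\iota(u)$.

To prove (i), let $uv\in E(G)$. If $\iota(u)=\iota(v)$ then $f(u)=f(v)$, so assume that $\iota(u)<\iota(v)$. Start at a vertex of $S_v$ in batch $\iota(v)$. If it is not in $R_v$, walk back along a lead to $R_v$. Continue within $R_v$ to the first vertex of $W_{vu}$, and follow $W_{vu}$ to the vertex just after its lead. This walk has cost at most $2N+1+2N=\gamma$ and ends in batch $\iota(u)$. All its other vertices lie in $S_v$. By \eqref{eq:S} and \ref{P1}, $f(u)$ and $f(v)$ touch.

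To prove (ii), note that an initial segment of $W_v$ joins $R_v$ to $f(v)$ at cost at most $2N$. If $f(u)=f(v)$, then by \ref{P3} a walk of cost at most $4N+4L$ joins $R_u$ to $R_v$. So $u$ and $v$ are at distance at most $D$ in $G$.

To prove (iii), let $v$ satisfy its hypothesis, and suppose that $h(v)>0$. Following the chosen neighbours back from $v$, we reach a vertex $v'$ of depth $1$ and then its chosen neighbour $u$ of depth $0$. By Claim~\ref{cl:depth}, $u$ is within distance $N$ of $v$. So $R_u$ is a single vertex, and this vertex lies in batch $\iota(u)$. The lead obtained from $W_{v'u}$ then consists of one vertex of $R_{v'}$. As this lead meets batch $\iota(v')$, we get $h(v')=0$, a contradiction. Hence $h(v)=0$, and the only vertex of $R_v$ lies in $f(v)$. \qed

\subsection{Proofs of Theorems~\ref{thm:draw} and~\ref{thm:surface} and the Corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
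Choose $t$ such that $K_t$ does not embed in $\Sigma$. Form $M$ from the drawing by turning every crossing into a vertex and keeping one edge from each set of parallel edges. Then $M$ embeds in $\Sigma$ and is $K_t$-minor-free. For $v\in V(G)$, let $R_v$ consist of $v$ and all crossings on edges incident with $v$. This is a region of $M$.

Let $T$ be the set of ends of crossed edges, and let $U$ be the set of vertices at distance at most $N+1$ from $T$ in $G$. Then $|U|\leq2m\Delta^{N+2}$. The regions $(R_v:v\in U)$ cover the graph $M':=M-(V(G)\setminus U)$. Their touching graph $G'$ contains $G[U]$.

If distinct regions $R_u$ and $R_v$ touch, then the curve of some edge $e$ of $G$ contains a point of each. The edge $e$ is incident with $u$ or crosses an edge incident with $u$, and likewise for $v$. Given $u$, there are at most $\Delta(k+1)$ choices for $e$, and then at most $2(k+1)$ choices for $v$. So $G'$ has maximum degree at most $2\Delta(k+1)^2$.

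Apply Theorem~\ref{thm:precise} to $M'$ and $G'$. Extend $\mathcal P$ and $f$ by adding a part $f(z):=\{z\}$ for each $z\in V(G)\setminus U$. We check that $f(v)$ and $f(z)$ touch in $M$ for every edge $vz$ of $G$. If both ends are in $U$, this is (i). Otherwise, say $z\notin U$. Then $vz$ is uncrossed and so is an edge of $M$, and it suffices to show that $v\in f(v)$. This is clear if $v\notin U$. If $v\in U$, then $v$ is at distance exactly $N+1$ from $T$ in $G$. A vertex of $U\setminus T$ has a one-vertex region and has the same neighbours in $G'$ as in $G[U]$. Hence no vertex of $T$ is within distance $N$ of $v$ in $G'$, and (iii) gives $v\in f(v)$.

The non-empty sets $f^{-1}(P)$ therefore form an $H$-partition of $G$, where $H$ is a minor of $M$ and so embeds in $\Sigma$. By (ii), its width is at most $(2\Delta(k+1)^2)^{D+1}$. Every bag of size greater than one lies in $U$. Since $\Delta k\geq2$, and $N$ and $D$ depend only on $\Sigma$, both bounds have the required form.
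\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:draw}]
Apply Theorem~\ref{thm:surface} on the sphere. Let $w$ be the width of the resulting planar partition, and let $q$ be the number of vertices in bags of size greater than one. In the drawing given by Lemma~\ref{lem:draw}, every edge has at most $2w\Delta$ crossings, and at most $q\Delta$ edges are crossed at all. So there are at most $qw\Delta^2$ crossings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Theorem~\ref{thm:surface} shows that (a) implies (c), Lemma~\ref{lem:draw} shows that (c) implies (b), and (b) trivially implies (a). Theorem~\ref{thm:regions} shows that (d) implies (c). Finally, consider an $H$-partition of width $w$, with $H$ planar, of a graph $G$ of maximum degree $\Delta$. After deleting unneeded edges, $H$ has maximum degree at most $w\Delta$. Represent each vertex of $G$ by the one-vertex region of $H$ that indexes its bag. The touching graph is a string graph of bounded degree that contains $G$. So (c) implies (d).
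\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
Let $M^\circ$ denote $M$ with a universal vertex added. An \emph{$r$-model} of $G$ in a graph assigns to the vertices of $G$ regions that induce subgraphs of radius at most $r$, such that adjacent vertices get touching regions and no vertex lies in more than $r$ of the regions. Gajarsk\'y et al.\ \cite{GGJPT} proved the following for classes $\mathcal C$ and $\mathcal D$ of bounded expansion, which include ours: $\mathcal D$ is transducible with copying from $\mathcal C$ if and only if, for some $r$, every $G\in\mathcal D$ has an $r$-model in $M^\circ$ for some $M\in\mathcal C$.

A partition as in the corollary gives a $w$-model in $H^\circ$ with one-vertex regions, in which the deleted vertices are sent to the universal vertex.

Conversely, take an $r$-model in $M^\circ$ of a graph $G$ of maximum degree $\Delta$. Delete the at most $r$ vertices of $G$ whose regions contain the universal vertex. For each remaining edge, choose a vertex or an edge of $M$ at which the two regions touch. Shrink each region to a central vertex together with at most $\Delta$ paths of length at most $r$ that lead from it to these contacts. Let $M'$ be the subgraph formed by the central vertices, the paths and the chosen edges. It has maximum degree at most $3r\Delta$. Each new region has at most $r\Delta+1$ vertices, and each vertex lies in at most $r$ regions. So their touching graph in $M'$ has degree bounded in terms of $r$ and $\Delta$, and it contains what remains of $G$. Theorem~\ref{thm:regions} gives an $H$-partition of bounded width in which $H$ is a minor of $M$, and hence $H\in\mathcal C$.
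\end{proof}

\section{Conclusion and Open Problems}\label{sec:conc}

For graphs of bounded degree, we have shown that a drawing with boundedly many crossings per edge can be replaced by a rectilinear one of the same kind, at the price of a constant factor in the total number of crossings. The new drawing can always be obtained from a planar partition.

Because the quotient in Theorem~\ref{thm:regions} is a minor of $M$, that theorem also transfers bounds from a minor-closed class to the bounded degree touching graphs over it. For instance, an $n$-vertex graph $G$ of maximum degree $\Delta$ with an $H$-partition of width $w$ satisfies $\RCR{G}\leq w^2\Delta^2\,\RCR{H}+w\Delta^2n$ \cite{WT,DL}. So the linear bound of Theorem~\ref{thm:DL} extends to bounded degree touching graphs over $X$-minor-free graphs, although these may contain arbitrarily large complete minors.

Two questions are left unanswered. First, the exponent in Theorem~\ref{thm:draw} is very large. For fixed $\Delta$, does every $k$-planar graph have a rectilinear drawing with $O(k)$ crossings per edge? Second, our bound on the total number of crossings is linear only when $k$ is bounded. We do not prove that $\RCR{G}\in O(\CR{G})$ for all graphs of bounded degree. That would seem to require handling edges with very different numbers of crossings at the same time.

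\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:draw}]
Let $G$ have an $H$-partition with $H$ planar, and take a crossing-free rectilinear drawing of $H$ \cite{Fary,Wagner}. Regard its vertices and edges as closed subsets of the plane. Choose $\varepsilon>0$ such that any two of these sets that are disjoint are more than $2\varepsilon$ apart. Place each vertex of $G$ within distance $\varepsilon$ of the point that represents its bag, with all vertices in general position, and draw the edges straight.

Each edge of $G$ now lies within distance $\varepsilon$ of the vertex or edge of $H$ determined by the bags of its ends. So two edges can cross only if some bag contains an end of each. These ends are distinct, because segments in general position that share an end do not cross.
\end{proof}

\end{document}
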